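# Creep rupture is Poissonian in hindsight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a fiber bundle model have suggested that the bursts preceding creep rupture form a non-homogeneous Poisson process with a universal Omori exponent. We determine analytically in what sense this holds, for equal load sharing and general disorder. Count time backward from the actual failure of a bundle of $N$ fibers. The joint law of all burst times and sizes then converges in total variation to an explicit Poisson process, on every window of vanishing duration that ends at a distance $\gg N^{-2/3}$ from failure. Such a window may span a diverging number of decades. For windows approaching failure both conditions are necessary, except possibly at one value of the damage exponent. In forward time the same bursts have a universal nonzero correlation, due entirely to the unknown failure time. The exact burst rate gives the Omori exponent in terms of the disorder, the damage law and the detection threshold, and shows that it is not universal.

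---

A heterogeneous solid under a constant subcritical load emits acoustic bursts that become larger and more frequent until it breaks. Whether these bursts influence one another is a basic question for the interpretation of crackling noise. Danku and Kun [1] studied it in a fiber bundle model that combines slow damage with immediate breaking [2,3]. They fitted the simulated burst rate by an inverse Omori law and found that a Poisson process with this rate reproduces the waiting time histogram. They reported an Omori exponent $p=1$, independent of the damage law and the disorder, and asked whether the dynamics contains anything beyond a Poisson process.

Simulations with unloading also gave $p\approx1$ [4]. Analytical work on equal load sharing has established the burst size distribution [5] and its crossover near failure [6], and has described the finite-size critical region by Brownian motion with parabolic drift [7]. Baró and Davidsen [8] described avalanches through their distance from criticality. Baró and Corral [9] mapped them to Poisson branching processes, which gives a Poisson sequence with Borel distributed sizes on intervals where the state can be treated as constant. Near failure this freezing of the state is unavailable: each large burst changes the branching ratio, and hence the law of all later bursts.

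Here we solve the problem with this feedback included. We prove that it cancels when the bursts are viewed from the moment of failure, find the range of the cancellation, and calculate the correlations that remain in forward time. The closest idea known to us is Kendall's theorem that a linear birth process becomes Poissonian when conditioned on its limiting growth amplitude [10]. The failure time plays the role of that amplitude, although the bundle is nonlinear and the property holds only asymptotically.

## Results

The bundle carries the load $N\sigma_0$, and each intact fiber carries $\sigma$ (Methods). Fiber strengths have survival function $\bar G$ and density $g$. Damage thresholds have survival function $\bar F$ and hazard rate $h$, and the damage $c$ grows at rate $\sigma^\gamma$. Each damage breaking triggers $\Delta\ge0$ immediate breakings. We call this an *event* of size $j=\Delta+1$, and a *burst* if $\Delta\ge1$. The *catalogue* lists the times and sizes of all bursts, excluding the initial loading and the collapse at time $t_f$.

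Let $\sigma_*$ be the point where $R(\sigma)=\sigma\bar G(\sigma)$ is maximal. Our state variable is $y=\sigma_0/\sigma-\sigma_0/\sigma_*$, the fraction of intact fibers in excess of the critical fraction. The infinite bundle obeys $\bar F(c)R(\sigma)=\sigma_0$ [2,3]. This defines $c(y)$, and an initial state $y_0$ with $c(y_0)=0$. Put

$$
m=\frac{\sigma g(\sigma)}{\bar G(\sigma)},\qquad \varepsilon=1-m,\qquad \lambda=\sigma_0\sigma^{\gamma-1}h(c(y)),\qquad \tau(y)=\int_0^y\frac{\varepsilon}{\lambda}\,dy'. \tag{1}
$$

Here $m$ is the branching ratio, $N\lambda$ the event rate and $\tau$ the remaining life of the infinite bundle. Write $Y=\tau^{-1}$, $\bar t=\tau(y_0)$ and $\lambda_0=\lambda(0)$. In terms of the time to failure $s=t_f-t$, the candidate Poisson intensity is

$$
\pi_j(s)=N\lambda B_j(m)\big|_{y=Y(s)},\qquad B_j(m)=\frac{e^{-mj}(mj)^{j-1}}{j!}. \tag{2}
$$

We compare laws in total variation, so convergence means that no statistical test can distinguish them. All limits are $N\to\infty$ at fixed load.

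**Theorem 1.** *Let $0<a<b$ depend on $N$, with $\limsup b<\bar t$, and suppose that*

$$
b-a\to0,\qquad N^{2/3}a\to\infty .
$$

*Then the total variation distance between the catalogue on $a\le t_f-t\le b$ and the Poisson process with intensities $\pi_j(s)$, $j\ge2$, tends to zero.*

The ratio $b/a$ is unrestricted. For example, the window from $a=N^{-0.6}$ to $b=1/\ln N$ contains of order $N/\ln N$ bursts, and across it the cutoff of the size distribution grows from $\ln N$ to $N^{0.6}$. With a detection threshold the theorem extends to the entire record.

**Corollary.** *If only bursts with $\Delta>\Delta_{th}$ are recorded and $\Delta_{th}/\ln N\to\infty$, the same convergence holds for the whole record up to time $t_f-a$, whenever $N^{2/3}a\to\infty$.*

For the full catalogue, both limits of the window are real.

**Theorem 2.** *The catalogue stays at a positive total variation distance from every Poisson process if the window of times to failure contains either*

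*(i) $[a'N^{-2/3},\,b'N^{-2/3}]$ with fixed $0\le a'<b'$, or*

*(ii) $[a,b]$ with $a\to0$ and $b>0$ fixed, provided that $\gamma\ne1+\sigma_*\,(dm/d\sigma)_{\sigma_*}$.*

For uniform strengths the proviso reads $\gamma\neq3$, so it covers the case $\gamma=1$ of Ref. [1]. Under it, the conditions of Theorem 1 are necessary and sufficient among windows with $a\to0$ and $N^{2/3}b\to\infty$.

An observer who does not yet know $t_f$ sees a different process.

**Theorem 3.** *Let $y_1\to0$ with $Ny_1^3\to\infty$. Start a clock when the state first reaches $y_1$, put $s_0=\tau(y_1)$, and take $s_0>s_1>s_2>0$ in fixed ratios. Up to time $s_0-s_2$ the catalogue is within $o(1)$ in total variation of a mixture of Poisson processes with intensities $\pi_j(S-t)$, where $S$ is Gaussian with mean $s_0$ and variance $y_1/(N\lambda_0^2)$. The total burst sizes in $[0,s_0-s_1]$ and $[s_0-s_1,s_0-s_2]$ are asymptotically jointly Gaussian, with correlation*

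$$
\rho=\sqrt{\frac{\alpha\beta}{(1+\alpha)(1+\beta)}},\qquad \alpha=\sqrt{\frac{s_0}{s_1}}-1,\qquad \beta=\sqrt{\frac{s_0}{s_2}}-\sqrt{\frac{s_0}{s_1}}. \tag{3}
$$

No material parameter enters equation (3). For $s_0:s_1:s_2=16:4:1$ it gives $\rho=1/\sqrt3$. Yet the corresponding windows, measured from the actual failure, are asymptotically independent by Theorem 1.

We turn to the Omori law. For uniform damage thresholds on $[0,1]$, the rate $n$ of bursts with $\Delta>\Delta_{th}$ is given parametrically by

$$
n=N\sigma^\gamma\bar G(\sigma)\sum_{j\ge\Delta_{th}+2}B_j(m),\qquad \frac{s}{\sigma_0}=\int_\sigma^{\sigma_*}\frac{R'(u)}{u^\gamma R(u)^2}\,du . \tag{4}
$$

The load enters only through $s/\sigma_0$. This explains the observations that the saturation rate is independent of the load and that the Omori time is proportional to it [1]. For uniform strengths, $\gamma=1$ and $\Delta_{th}=0$,

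$$
n=N\sigma(1-\sigma)\left(1-e^{-\sigma/(1-\sigma)}\right),\qquad \frac{s}{\sigma_0}=\frac1{2\sigma^2}+\frac1{1-\sigma}+\ln\frac{\sigma}{1-\sigma}-4 . \tag{5}
$$

Hence $n\simeq N\sigma_0/(2s)$ for $s\gg\sigma_0$. Near failure,

$$
n\simeq \frac{N(1-e^{-1})}{4}\left[1-\frac{1}{e-1}\sqrt{\frac{s}{2\sigma_0}}\right].
$$

The modified Omori formula has no such square-root cusp, so it is an interpolation of the true rate.

If $g(\sigma)\propto\sigma^{\kappa-1}$ as $\sigma\to0$, equation (4) gives $n\propto s^{-p}$ for $s/\sigma_0\to\infty$, a range that opens at low load, with

$$
p=\frac{\gamma+\kappa(\Delta_{th}+1)}{\gamma+1}. \tag{6}
$$

For $\kappa=1$ and $\Delta_{th}=0$ this equals one for every $\gamma$, as simulated. The claimed independence of the disorder fails: Weibull strengths of modulus two with $\gamma=1$ give $p=3/2$. For the parameters of Ref. [1], the increase of $p$ with the detection threshold is asymptotically $p=1+\Delta_{th}/2$.

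## Discussion

A burst that is larger than expected raises the branching ratio, which makes later bursts larger. It also brings failure closer. At a fixed remaining life the two effects cancel, and the sample-to-sample variation of a single number, the failure time, accounts for the correlations of Theorem 3. A test for interactions between bursts can therefore give opposite answers on the same data, depending on how the records are aligned.

For equal load sharing, this answers the closing question of Ref. [1]. There are correlations beyond the Poisson description in forward time, over finite fractions of the life, and within $N^{-2/3}$ of collapse. Between the last two scales, alignment at failure removes all of them.

The results are asymptotic, and we report no simulations. Fits over a finite range may give effective exponents different from equation (6). We have not settled the exceptional value of $\gamma$ in Theorem 2(ii), and the proofs do not apply to localized load sharing.

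## Methods

**Model.** Fiber $i$ has strength $x_i$ and damage threshold $c_i$, all independent [2,3]. With $k$ intact fibers, $\sigma=N\sigma_0/k$ and $dc/dt=\sigma^\gamma$. A fiber breaks when $\sigma\ge x_i$ or $c\ge c_i$, and its load is redistributed instantly. We assume:

- The strengths are positive, with a continuous distribution and finite mean.
- $R$ has a unique global maximum at $\sigma_*$, with $R''(\sigma_*)<0$ and $R'>0$ on $(0,\sigma_*)$.
- $g$ is smooth and positive on a neighborhood of $(0,\sigma_*]$.
- The damage thresholds have a smooth positive density on their support $[0,c_{\max})$.
- $0<\sigma_0<R(\sigma_*)$.

Uniform and Weibull strengths qualify. We regard $m,\varepsilon,\lambda$ as functions of $y$. Since $R'=\bar G\varepsilon$, we have $\varepsilon(0)=0$ and $\mu:=\varepsilon'(0)>0$. Thus $\varepsilon\asymp y$ and $\tau(y)\sim\mu y^2/(2\lambda_0)$.

Below, $C$ is a constant, $O_P$ and $o_P$ denote orders in probability, and $T(y)$ is the first time the state is at most $y$. For levels $y_1,y_2$ we write $T_1,T_2$. In sums over events, $j_i$ is the size of event $i$ and $y_i$ the state just before it.

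**Tools.** We use three standard facts.

(a) Consider two jump processes with the same initial law and predictable rates $w_j,\tilde w_j$, observed up to a stopping time. Their total variation distance tends to zero if $\int\sum_j(\sqrt{w_j}-\sqrt{\tilde w_j})^2dt\to0$ in probability under either law. In discrete time the same holds with the sum of the conditional squared Hellinger distances [11, Sec. V.4].

(b) A log-concave law on the line or the integers, with standard deviation $d$, is unimodal with maximum $O(1/d)$ [12]. A shift by $u$ therefore changes it by $O(|u|/d)$ in total variation.

(c) The Borel law $B_j(m)$ is the law of the total size $J$ of a branching process with Poisson($m$) offspring. It satisfies

$$
B_j(m)=B_j(1)\,m^{-1}e^{-jI},\qquad I=m-1-\ln m,\qquad B_j(1)\asymp j^{-3/2}. \tag{7}
$$

Its moments are $EJ=\varepsilon^{-1}$, $EJ^2=\varepsilon^{-3}$ and $EJ^r\le C\varepsilon^{1-2r}$ for $r=3,4$. Its Fisher information is $1/(m\varepsilon)$. Hence the rates $w_j(y)=N\lambda B_j(m)$ obey

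$$
\sum_j\left(\sqrt{w_j(y)}-\sqrt{w_j(y')}\right)^2\le \frac{CN(y-y')^2}{\min(y,y')}. \tag{8}
$$

**Reduction to a jump process.** Given the past, the thresholds of the intact fibers are independent and conditioned to exceed $\sigma$ and $c$. Events therefore occur at rate $k\sigma^\gamma h(c)$, and their size law depends on $k$ only.

Every stable state satisfies $k=\#\{i:x_i>\sigma,\ c_i>c\}$. The empirical distribution of the pairs $(x_i,c_i)$ is uniformly within $O_P(N^{-1/2})$ of the true one [13]. Thus $y(0)=y_0+O_P(N^{-1/2})$ and $c(t)=c(y(t))+O_P(N^{-1/2})$, so that

$$
k\sigma^\gamma h(c)=N\lambda(y)(1+\eta),\qquad \sup_t|\eta(t)|=O_P(N^{-1/2}). \tag{9}
$$

This holds while $y$ stays in a neighborhood of $[0,y_0]$. Lemma 2 shows that it does so until failure.

**Lemma 1.** *Let $Ny_2^3\to\infty$. Up to and including $T_2$, the event sizes can be replaced by Borel variables of parameter $m(y_i)$ at a cost $o(1)$ in total variation. The overshoot $y_2-y(T_2)$ is $o_P((Ny_2)^{-1/2})$, and hence $o_P(y_2)$.*

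*Proof.* For the Borel chain, equation (7) gives $E\min(J,Ny/2)\ge1/(Cy)$ when $y\ge y_2$. The intervals of length $\min(j_i/N,y_i/2)$ immediately below the points $y_i$ are disjoint. So for any fixed $r$, the events between $T(y)$ and $T_2$ satisfy

$$
E\sum_i y_i^{-r}\le CN\int_{y_2/2}^{y}z^{1-r}\,dz . \tag{10}
$$

In particular $E\sum_i j_i^3\le CN/y_2^3$, which gives the overshoot bound.

Now remove the fibers of a true cascade one at a time, as in the exploration of a random graph [14]. Suppose that $l$ have been removed and $q\ge1$ are waiting. The next removal overloads a binomial number of fibers, with success probability $O(1/N)$ and mean $m(y)+O((l+q)/N)$.

A binomial law with success probability $u$ has relative entropy at most $u^2/(1-u)$ with respect to the Poisson law of equal mean [15]. The squared Hellinger distance of this step from Poisson($m(y)$) is therefore $O((l+q)^2/N^2)$. This bound is trivial if $l+q$ is of order $N$.

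Since $l+q\le j$, the sum over all steps is at most $CN^{-2}\sum_i j_i^3$. Under the Borel law its mean is $O(1/(Ny_2^3))$. Apply (a). ∎

**Lemma 2.** *If $y_2\to0$ and $Ny_2^3\to\infty$, then $t_f-T_2=O_P(y_2^2)$, and $\sigma\le\sigma_*+o_P(1)$ before failure.*

*Proof.* Let $\sigma_2,c_2$ be the load and damage at $T_2$, so that $\sigma_*-\sigma_2\asymp y_2$. Put $u=1-\bar F(c)/\bar F(c_2)$. A later stable state must solve

$$
(1-u)\frac{R(\sigma)}{R(\sigma_2)}+\frac{\sigma}{\sigma_2}\,\zeta(\sigma,u)=1, \tag{11}
$$

where $\zeta$ is the deviation from its mean of the surviving fraction of the fibers intact at $T_2$.

Large $\sigma$ is impossible, because the load carried is at most $\sum_i x_i\mathbf 1\{x_i>\sigma\}$ and the strengths have finite mean. On a bounded range $\sup|\zeta|=O_P(N^{-1/2})$, which forces $\sigma\le\sigma_*+o_P(1)$.

Take $u=Ky_2^2$ with $K$ large. The first term of equation (11) is then at most $1-[y_2^2+(\sigma-\sigma_2)^2]/C$. Doob's inequality gives $E\sup_{\sigma\le\sigma_2+r}\zeta^2\le Cr/N$ for $r\ge y_2$. Summing Chebyshev's bound over $r=2^ly_2$ shows that a solution exists with probability $O(1/(Ny_2^3))$. This value of $u$ is reached within time $O(y_2^2)$. ∎

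**The macroscopic path and the rate.** In this paragraph take $y_2=N^{-3/10}$ and use Borel sizes. For smooth $\psi$, let $\Psi'=\psi\varepsilon/\lambda$. Let $M_\psi$ be the martingale obtained by compensating $N^{-1}\sum_i j_i\Psi'(y_i)$. Taylor's formula gives, uniformly for $t\le t'\le T_2$,

$$
\Psi(y(t))-\Psi(y(t'))=\int_t^{t'}\psi(y)(1+\eta)\,dt''+M_\psi(t')-M_\psi(t)+o_P(N^{-1/2}). \tag{12}
$$

The remainder is bounded by $CN^{-2}\sum j_i^2$, whose mean is $O(1/(Ny_2))$ by equation (10). The predictable variation of $M_\psi$ is $N^{-1}\int\psi^2(1+\eta)(\lambda\varepsilon)^{-1}dt$. By equation (10), the part accumulated below level $y$ has mean $O(y/N)$.

Taking $\psi=1$ and using equation (9) and Lemma 2, we obtain

$$
\tau(y(t))=t_f-t+O_P(N^{-1/2}) \tag{13}
$$

uniformly for $t\le T_2$. The error is $o_P(N^{-1/2})$ where $t_f-t\to0$. Consequently, the number of events with sizes in a given set, in a fixed window $0<a<b<\bar t$, equals the integral of the corresponding intensities (2) up to $O_P(\sqrt N)$.

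For uniform damage thresholds $h=R/\sigma_0$, so $\lambda=\sigma^\gamma\bar G$ and equation (4) follows. Equation (5) follows by partial fractions. As $\sigma\to0$, we have $s/\sigma_0\sim\sigma^{-\gamma-1}/(\gamma+1)$ and $m\propto\sigma^\kappa$. The sum in equation (4) is then asymptotically proportional to $m^{\Delta_{th}+1}$, which proves equation (6).

**The cancellation.** Now let $y_1\to0$, $y_2/y_1\to0$ and $Ny_2^3\to\infty$. Reset the clock at $T_1$, and condition on the state $y^0\sim y_1$ at that time.

Setting $\eta=0$ from $T_1$ until failure costs $o(1)$ by (a), because $N\int\eta^2dt=O_P(y_1^2)$. With Lemma 1, we may thus work with a time-homogeneous chain in $y$ alone, whose rates up to $T_2$ are $w_j(y)$.

Let $\varphi(y,s)$ be the Gaussian density in $s$ with mean $\tau(y)$ and variance $y/(N\lambda_0^2)$. Define two joint laws for a number $S$ and the path up to $T_2$:

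- Under $\mathbf P$, draw the path of the chain, and then draw $S$ with density $\varphi(y(T_2),S-T_2)$.
- Under $\mathbf Q$, draw $S$ with density $\varphi(y^0,S)$, and then draw Poisson events with intensities $\pi_j(S-t)$.

Either definition may be completed arbitrarily on the negligible event where it is not meaningful.

**Lemma 3.** *The total variation distance between $\mathbf P$ and $\mathbf Q$ tends to zero.*

*Proof.* It suffices to show that $d\mathbf Q/d\mathbf P\to1$ in $\mathbf Q$-probability. Fix $S$ within a bounded number of standard deviations of its mean. Put $\bar y(t)=Y(S-t)$ and $\delta=y-\bar y$, and follow the Poisson process until $\bar y=y_2/2$.

Since $d\bar y/dt=-\lambda/\varepsilon$, the deviation $\delta$ is a martingale. Also $\delta(0)=O((Ny_1)^{-1/2})$, so

$$
E\delta^2=\delta(0)^2+\frac1N\int_{\bar y}^{\bar y(0)}\frac{dz}{\varepsilon(z)^2}\le\frac{C}{N\bar y}. \tag{14}
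$$

Doob's inequality on dyadic ranges of $\bar y$ gives $\sup|\delta|/\bar y\to0$ in probability. Thus $T_2$ falls in the period considered, $\bar y(T_2)\sim y_2$, and $\delta(T_2)=O_P((Ny_2)^{-1/2})$.

Let $U=\ln(\lambda/m)$. By equation (7), the likelihood ratio $L$ of the Poisson path with respect to the chain is

$$
\ln L=\sum_i\Big[U(\bar y_i)-U(y_i)+j_i\big(I(y_i)-I(\bar y_i)\big)\Big]+N\int_0^{T_2}\big(\lambda(y)-\lambda(\bar y)\big)dt . \tag{15}
$$

Introduce

$$
\Phi=\int_{\bar y}^{y}\big(I(z)-I(\bar y)\big)\,dz .
$$

Because $I'=-\varepsilon m'/m$, between events we have exactly $d\Phi/dt=-(\lambda m'/m)(\bar y)\,\delta$. At an event, $N\Phi$ changes by

$$
-j\big(I(y)-I(\bar y)\big)+\frac{j^2I'(y)}{2N}+O(j^3/N^2).
$$

Use these two relations to eliminate the terms containing $I$ from equation (15), and expand the rest in $\delta$. Since $\lambda'-\lambda m'/m=\lambda U'$, we find

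$$
\ln L=-N\Phi\Big|_0^{T_2}+\sum_i\frac{j_i^2I'(\bar y_i)}{2N}-\left\{\sum_iU'(\bar y_i)\delta_i-N\int_0^{T_2}(\lambda U')(\bar y)\,\delta\,dt\right\}+O(\mathcal E), \tag{16}
$$

where

$$
\mathcal E=\frac1{N^2}\sum_i j_i^3+\frac1N\sum_i j_i^2|\delta_i|+\sum_i\delta_i^2+N\int\delta^2dt .
$$

We estimate these terms with equation (14), the Borel moments and $dt\asymp\bar y\,|d\bar y|$.

- The four terms of $\mathcal E$ have means $O(1/(Ny_2^3))$, $O((Ny_2^3)^{-1/2})$, $O(y_1)$ and $O(y_1)$.
- The expression in braces is a martingale with variance $O(y_1)$.
- The remaining sum differs from its compensator by a martingale with variance $O(1/(Ny_2^3))$.

That compensator is

$$
\frac12\int_{\bar y(T_2)}^{\bar y(0)}\frac{I'}{\varepsilon^2}\,dz=\frac12\ln\frac{\bar y(0)}{\bar y(T_2)}+O(y_1).
$$

Therefore $L$ is asymptotic to the ratio of the final and initial values of $\bar y^{-1/2}e^{-N\Phi}$.

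At both endpoints $\delta=O_P((N\bar y)^{-1/2})$ and $\delta/\bar y\to0$. There,

$$
N\Phi=\tfrac12N\mu^2\bar y\,\delta^2+o_P(1)=\frac{\big(S-t-\tau(y)\big)^2}{2y/(N\lambda_0^2)}+o_P(1).
$$

Hence $L=(1+o_P(1))\,\varphi(y(T_2),S-T_2)/\varphi(y^0,S)$, which is the claim. ∎

**Proof of Theorem 1.** Passing to subsequences, we may assume that $a$ converges.

*Case $a\to0$.* Choose $y_1\to0$ with $y_1\gg Y(b)$, and choose $y_2$ with

$$
N^{-1/3}\ll y_2\ll (Y(a)/N)^{1/4}.
$$

This is possible because $Y(a)\gg N^{-1/3}$, and it implies $y_2\ll Y(a)$. Continue both laws of Lemma 3 past $T_2$ with the homogeneous chain. By Lemma 2, $\xi=t_f-S=O_P(y_2^2)$.

Under $\mathbf Q$, the events with $a/2\le S-t\le2b$ form a Poisson process $\Pi$ with intensities (2) in the variable $S-t$. We show that $\Pi$ is asymptotically independent of $\xi$.

Let $s'=\tau(2y_2)$. With probability tending to one, $T_2>S-s'$. Then $\xi$ depends on $\Pi$ only through the state at time $S-s'$, and hence only through the total size of $\Pi$. This total deviates from its mean by $O_P(\sqrt{N/Y(a)})$.

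The same state also contains the independent total size of the events with $s'\le S-t\le2s'$. In that range $\pi_j\ge Ny_2^3/C$ for $j\le D=\lfloor y_2^{-2}\rfloor$. So this total has an independent summand made of a Poisson number of uniform variables on $\{1,\dots,D\}$, the mean number being of order $Ny_2^3$. Given their number, the summand is log-concave, with standard deviation of order $\sqrt{N/y_2}\gg\sqrt{N/Y(a)}$.

By (b), we may replace the total size of $\Pi$ by its rounded mean when computing $\xi$, at a cost $o(1)$. This proves the asymptotic independence.

Given $\xi$, the events in the required window are thus asymptotically Poisson with intensities $\pi_j(s-\xi)$. By equation (8),

$$
\int_a^b\sum_j\left(\sqrt{\pi_j(s-\xi)}-\sqrt{\pi_j(s)}\right)^2ds\le CN\xi^2\int_a^b\frac{ds}{Y(s)^3}\le\frac{CN\xi^2}{Y(a)}\to0 .
$$

Apply (a), and delete the events with $j=1$.

*Case $\lim a>0$.* Choose $b-a+N^{-1/2}\ll\ell\ll r\ll1$, and put $y^\pm=Y(a)\pm r$ and $T^\pm=T(y^\pm)$. Reset the clock at $T^+$.

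By (a) and equations (8), (9) and (13), the events up to $T^-$ can be replaced by a Poisson process with intensities $\pi_j(\tau(y^+)-t)$, independent of the past. Indeed, the Hellinger integral is $O_P(r)$. Let $\Pi$ be the part of this process with $|\tau(y^+)-t-a|\le\ell$.

The shift $\xi=t_f-\tau(y^+)$ is $O_P(N^{-1/2})$. It depends on $\Pi$ only through $c(T^-)$ and $(T^-,y(T^-))$, and we remove these dependences in turn.

First, $c(T^-)-c(T^+)$ is a constant plus $o_P(N^{-1/2})$. Given the sizes of the earlier events, $-\ln\bar F(c(T^+))$ is a sum of order $N$ independent exponential variables with means of order $1/N$. By (b) and a smooth change of variable, shifting $c(T^+)$ by $o(N^{-1/2})$ costs $o(1)$. So the increment can be replaced by the constant.

Second, $(T^-,y(T^-))$ depends on $\Pi$ only through its total size, which fluctuates by $O_P(\sqrt{N\ell})$. Between $\Pi$ and $T^-$ there is, with probability tending to one, a fixed interval of length $r/C$. It contains a Poisson number of events with $j=1$, with mean of order $Nr$. By (b), these mask the fluctuation.

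Thus $\xi$ is asymptotically independent of $\Pi$. By equation (8), shifting the intensity by $\xi$ has Hellinger integral at most $CN\xi^2(b-a)\to0$. ∎

**Proof of the Corollary.** For fixed $b>0$, the $O(N)$ events before $t_f-b$ have uniformly exponential size tails, by Lemma 1 and equations (7) and (13). With probability tending to one, none exceeds the threshold. The same holds for the Poisson process, and both statements persist if $b\to0$ slowly enough. Apply Theorem 1 to $[a,b]$. ∎

**Proof of Theorem 2.** Restriction cannot increase total variation distance, so we may shrink the window.

*(i)* Put $R_N(\sigma,c)=\sigma N^{-1}\#\{i:x_i>\sigma,\ c_i>c\}$. At damage $c$ the bundle sits at the smallest admissible load with $R_N\ge\sigma_0$. Failure occurs at damage $c_*+O_P(N^{-1/2})$, where $c_*$ is the value of $c(y)$ at $y=0$. At $c=c_*$, the invariance principle gives Daniels' limit [7],

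$$
N^{2/3}\left[R_N(\sigma_*+N^{-1/3}z,c)-R_N(\sigma_*,c)\right]\Rightarrow V(z)=C_1W(z)-C_2z^2,
$$

with $W$ a two-sided Brownian motion and $C_1,C_2>0$.

Changing $c$ by $O(N^{-1/2})$ changes the bracket by $O_P((1+|z|)N^{-5/6})$, as one sees by counting the fibers in the corresponding rectangle. The dyadic estimate of Lemma 2 confines the relevant $z$ to $O_P(1)$. Over times of order $N^{-2/3}$, the quantity $R_N(\sigma_*,c(t))$ decreases linearly, up to $o_P(N^{-2/3})$.

The rescaled load at time $t_f-uN^{-2/3}$ therefore converges in law to

$$
z_u=\inf\{z:V(z)\ge\max V-C_3u\},\qquad C_3>0.
$$

The convergence is joint for values of $u$ outside a countable set of fixed discontinuities, and we choose $a',b'>0$ outside that set.

Only $O_P(N^{1/3})$ fibers break by damage in the window. So its total burst size, divided by $N^{2/3}$, converges to a positive multiple of $z_{a'}-z_{b'}$. This variable is unbounded, because $V$ can follow a long, slowly rising line before its maximum with positive probability. On the other hand, $\max V\ge0$ gives

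$$
P(|z_u|>r)\le P\Big(\sup_{|z|\ge r}V\ge-C_3u\Big)\le Ce^{-r^3/C}.
$$

An infinitely divisible law with such tails is a point mass [16, Sec. 26]. But the total size of any Poisson catalogue is infinitely divisible, and so are its weak limits. Hence no subsequence of catalogues can approach Poisson processes.

*(ii)* Take $b$ small and fixed, $N^{-1/2}\le a\to0$, and $y_2=N^{-3/10}$. Fix $j\ge2$, and put $f=\lambda B_j(m)$, $Y_b=Y(b)$ and $\psi=f-f(Y_b)$. Let $\mathcal N$ count the events of size $j$ in the window, and let $M$ be the compensated count. Equations (12) and (13) give

$$
\mathcal N-\int_a^b\pi_j\,ds=M-NM_\psi+Nf(Y_b)\int\eta\,dt+o_P(\sqrt N). \tag{17}
$$

The random state at $t_f-b$ contributes nothing at this order, because $\psi(Y_b)=0$. The state at $t_f-a$ contributes nothing by the improved error in equation (13). By continuity of the martingale limit below, all terms on the right may be taken from $T(Y_b)$ to $T_2$.

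Let $\theta=-\ln\bar F(c)$, and let $\theta(y)$ be its value at $c(y)$. Then $\eta=(h'/h^2)(\theta-\theta(y))+O_P(1/N)$. Equation (12) with $\psi_0=\lambda\sigma/\sigma_0$ gives

$$
\theta-\theta(y)=\chi N^{-1/2}-M_{\psi_0}+o_P(N^{-1/2}),
$$

where $\chi$ is tight and determined at $T(Y_b)$.

The martingale central limit theorem [11, Ch. VIII] applies jointly to $M/\sqrt N$, $\sqrt N M_\psi$ and $\sqrt N M_{\psi_0}$. Their predictable covariations have deterministic limits by equation (13). The expected sum of their cubed jumps is $O(N^{-1/2}\ln N)$ by equation (10).

Along a subsequence, equation (17) divided by $\sqrt N$ thus converges to a Gaussian variable plus an independent shift coming from $\chi$. The contributions to the Gaussian variance are:

- From $M$, the Poisson value $v=\int_0^{Y_b}f\,d\tau$.
- From $M_\psi$, the term $\int_0^{Y_b}\psi^2\lambda^{-2}dy=\frac13B_j(1)^2U'(0)^2Y_b^3+O(Y_b^4)$, by equation (7) and $I'(0)=0$.
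- From the covariance of these two, $-2j\int_0^{Y_b}(\psi\varepsilon f/\lambda)\,d\tau=O(Y_b^4)$.
- From the integral of $M_{\psi_0}$, a variance $O(Y_b^5)$, and covariances $O(Y_b^5)$ with $M$ and $O(Y_b^4)$ with $M_\psi$.

Since $c'(0)=0$, the proviso on $\gamma$ is equivalent to $U'(0)\ne0$. The Gaussian variance then exceeds $v$ for small $b$, and an independent shift can only reduce the modulus of the characteristic function. A Poisson count with mean asymptotic to $Nv$ has a Gaussian limit of variance exactly $v$, so it cannot approximate $\mathcal N$. ∎

**Proof of Theorem 3.** The mixture representation is Lemma 3. By the overshoot bound of Lemma 1, replacing the mean $\tau(y^0)$ by $s_0$ costs $o(1)$.

Put $w^2=N/(\mu^2y_1)$. Given $S$, the total event sizes in the two windows are independent. Their variances, $N\int dy/\varepsilon^2$ over the corresponding ranges, are asymptotic to $\alpha w^2$ and $\beta w^2$. They are asymptotically Gaussian, because their normalized third cumulants are $O((Ny_1^3)^{-1/2})$.

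Write $S=s_0+Z\sqrt{y_1/N}/\lambda_0$, with $Z$ standard normal. Since $Y'\sim\lambda_0/(\mu Y)$, the conditional means shift by $-\alpha wZ$ and $-\beta wZ$ to leading order. The limiting covariance matrix, in units of $w^2$, is therefore

$$
\begin{pmatrix}\alpha+\alpha^2&\alpha\beta\\ \alpha\beta&\beta+\beta^2\end{pmatrix}.
$$

The number of damage breakings fluctuates by only $O_P(\sqrt N\,y_1)=o_P(w)$. The same matrix thus holds for the burst totals, which gives equation (3). ∎

## References

[1] Z. Danku and F. Kun, Sci. Rep. **3**, 2688 (2013); arXiv:1310.4999.

[2] F. Kun *et al.*, J. Stat. Mech. P02003 (2007).

[3] F. Kun, H. A. Carmona, J. S. Andrade Jr. and H. J. Herrmann, Phys. Rev. Lett. **100**, 094301 (2008).

[4] R. Körei and F. Kun, *Time dependent fracture under unloading in a fiber bundle model*, arXiv:1809.07420.

[5] P. C. Hemmer and A. Hansen, J. Appl. Mech. **59**, 909 (1992).

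[6] S. Pradhan, A. Hansen and P. C. Hemmer, Phys. Rev. Lett. **95**, 125501 (2005).

[7] H. E. Daniels and T. H. R. Skyrme, Adv. Appl. Probab. **17**, 85 (1985); H. E. Daniels, *ibid.* **21**, 315 (1989).

[8] J. Baró and J. Davidsen, Phys. Rev. E **97**, 033002 (2018).

[9] J. Baró and Á. Corral, *A universal route from avalanches in mean-field models with random fields to stochastic Poisson branching events*, arXiv:2502.08526.

[10] D. G. Kendall, J. London Math. Soc. **41**, 385 (1966).

[11] J. Jacod and A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed. (Springer, 2003).

[12] S. G. Bobkov, A. Marsiglietti and J. Melbourne, Combin. Probab. Comput. **31**, 54 (2022).

[13] J. Kiefer, Pacific J. Math. **11**, 649 (1961).

[14] D. Aldous, Ann. Probab. **25**, 812 (1997).

[15] I. Kontoyiannis, P. Harremoës and O. Johnson, IEEE Trans. Inf. Theory **51**, 466 (2005).

[16] K. Sato, *Lévy Processes and Infinitely Divisible Distributions* (Cambridge University Press, 1999).
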